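\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def \Z{\mathbb{Z}}
\def \A{\mathcal{A}}
\def \eps{\varepsilon}
\def \leq {\leqslant}
\def \geq {\geqslant}
\def \Lc {\overline{L}}
\def \Sc {\overline{S}}

\title{Completing partial cycle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{partial $k$-cycle system of order $n$} is a set of edge-disjoint $k$-cycles in $K_n$, and it is \emph{completable} if it extends to a decomposition of $K_n$ into $k$-cycles. We find the exact size of a smallest uncompletable partial $k$-cycle system of order $n$, for every $k$, once $n$ exceeds an absolute constant. The answer changes form near $k=(2-\sqrt2)n$. The proof rests on an extension of the Hamilton decomposition theorem of K\"uhn and Osthus to irregular graphs and to shorter cycles. This extension also proves Haj\'os' conjecture for all large graphs of minimum degree at least $(\frac12+\eps)n$.
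\end{abstract}

\section{Introduction}

A basic question about any family of designs is how many blocks can be prescribed arbitrarily without ruling out a completion. For latin squares the answer was conjectured by Evans \cite{Evans} and established by Smetaniuk \cite{Smet} and by Andersen and Hilton \cite{AH}. De Vas Gunasekara and Horsley answered the question for block designs of large order \cite{DHblock} and for star designs \cite{DHstar}, and they closed the latter paper by proposing cycle systems as a further case. Here we settle that case for all cycle lengths at once, provided that the order exceeds an absolute constant. To our knowledge the answer was previously known only for triangles \cite{DHblock} and for Hamilton cycles, where it follows from the work of Csaba, K\"uhn, Lo, Osthus and Treglown \cite{CKLOT}.

A \emph{$k$-cycle decomposition} of a graph is a partition of its edges into cycles of length $k$. A \emph{partial $k$-cycle system of order $n$} is a pair $(V,\A)$ in which $|V|=n$ and $\A$ is a set of edge-disjoint $k$-cycles in the complete graph $K_V$. It is \emph{completable} if some $k$-cycle decomposition of $K_V$ contains $\A$. Call $n$ \emph{$k$-admissible} if $n$ is odd, $3\leq k\leq n$ and $k$ divides $\binom n2$. Alspach and Gavlas \cite{AG} and \v{S}ajna \cite{Sajna} proved that these are precisely the orders $n>1$ for which $K_n$ has a $k$-cycle decomposition. We prove the following.

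\begin{theorem}\label{T:main}
There is an absolute constant $n_0$ such that the following holds for every $k\geq3$ and every $k$-admissible $n\geq n_0$. Let
\[u(n,k)=
\begin{cases}
\frac{n-5}{2} & \text{if $k=3$}\\[1mm]
\min\left\{\frac{n-3}{2}-\left\lfloor\frac k4\right\rfloor,\ \frac{(n-1)(n-k)}{2k}\right\} & \text{if $4\leq k<n$}\\[1mm]
\left\lfloor\frac{n-1}{4}\right\rfloor & \text{if $k=n$.}
\end{cases}\]
Then every partial $k$-cycle system of order $n$ with at most $u(n,k)$ cycles is completable, and some partial $k$-cycle system of order $n$ with $u(n,k)+1$ cycles is not.
\end{theorem}

The two terms in the minimum come from different obstructions, and they cross at $k=(2-\sqrt2+o(1))n$. When $k$ is linear in $n$, the graph left to be decomposed may be far from complete and far from regular. So we need a general theorem on decompositions into long cycles.

A graph is \emph{even} if all its degrees are even. We write $e(G)$, $\delta(G)$ and $\Delta(G)$ for the number of edges, the minimum degree and the maximum degree of $G$. A graph of order $n$ is \emph{$(\ell,\eta)$-linked} if any two of its vertices, equal or not, are joined by at least $\eta n^{\ell-1}$ walks of length $\ell$. (A similar notion appears in \cite{JK}.) Graphs with minimum degree at least $(\frac12+\eps)n$ are $(2,2\eps)$-linked. More generally, any graph that has no sparse cut and is far from bipartite is linked (see Lemma~\ref{L:linked}).

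\begin{theorem}\label{T:linked}
For each integer $\ell\geq2$ and each $\eta>0$ there is a $k_0$ such that the following hold for every even $(\ell,\eta)$-linked graph $G$ of order $n\geq k_0$.
\begin{itemize}
\item[\textup{(i)}] $G$ has a decomposition into exactly $\frac12\Delta(G)$ cycles.
\item[\textup{(ii)}] If $k_0\leq k\leq n-k_0$, then $G$ has a $k$-cycle decomposition if and only if $k$ divides $e(G)$ and $k\Delta(G)\leq2e(G)$.
\end{itemize}
\end{theorem}

Haj\'os conjectured that every even graph of order $n$ decomposes into at most $\lfloor\frac{n-1}2\rfloor$ cycles (see \cite{GGKO,Lov}). Part (i) confirms this for all large linked graphs. Its conclusion was obtained by Glock, K\"uhn and Osthus \cite{GKO} for almost regular quasirandom graphs. Gir\~ao, Granet, K\"uhn and Osthus \cite{GGKO} obtained $\frac12\Delta(G)+o(n)$ cycles under a weaker hypothesis than ours, and deduced Haj\'os' conjecture when $\delta(G)\geq(\frac12+\eps)n$ and $\Delta(G)\leq(1-\eps)n$. Earlier results related to part (ii) concern cycles of fixed length in graphs of large minimum degree \cite{BKLO,DP,GH,GHS,HHW,JK}, or spanning cycles and $2$-factors in regular graphs \cite{CKLOT,KS,KO}. The theorem of K\"uhn and Osthus \cite{KO} is the main outside ingredient of our proof.

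Section~\ref{S:uncompletable} gives the uncompletable systems, and Section~\ref{S:strategy} describes our approach and collects tools. We prove Theorem~\ref{T:linked} in Section~\ref{S:linked}. Sections~\ref{S:short} and~\ref{S:long} then find the completions for $k\leq\eps n$ and for $k\geq\eps n$ respectively. Some remaining questions appear in Section~\ref{S:conclusion}.

\section{Uncompletable partial systems}\label{S:uncompletable}

The \emph{leftover} of $(V,\A)$ is the graph $L$ on $V$ formed by the edges that lie in no cycle of $\A$, and $\Lc$ denotes its complement. Completing the system amounts to finding a $k$-cycle decomposition of $L$. We use three known results.

\begin{theorem}\label{T:known}\leavevmode
\begin{itemize}
\item[\textup{(i)}] \textup{\cite{Sot}} If $a,b\geq s\geq2$, both $a$ and $b$ are even, and $2s$ divides $ab$, then $K_{a,b}$ has a $2s$-cycle decomposition.
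\item[\textup{(ii)}] \textup{\cite{BHP}} If $v$ is even, then $K_v$ minus a perfect matching decomposes into cycles of any prescribed lengths in $\{3,\ldots,v\}$ whose sum is $\frac12v(v-2)$.
\item[\textup{(iii)}] \textup{\cite{CKLOT}} If $n$ is large and $D\geq\lfloor\frac n2\rfloor$ is even, then every $D$-regular graph of order $n$ decomposes into Hamilton cycles.
\end{itemize}
\end{theorem}

\begin{lemma}\label{L:tight}
For all sufficiently large $n$ and all $k\geq4$ such that $n$ is $k$-admissible, there is an uncompletable partial $k$-cycle system of order $n$ with $u(n,k)+1$ cycles.
\end{lemma}

\begin{proof}
Let $m=u(n,k)+1$.\smallskip

\noindent\textbf{Case 1.} Suppose that $k<n$ and $m=\frac{n-1}2-\lfloor\frac k4\rfloor$. Comparing the terms of the minimum shows that $k\leq0.6n$. Let $s=2\lfloor\frac k4\rfloor$, so that $n=s+1+2m$ and $s+3<m$. Take $V=X\cup\{y\}\cup\Z_{2m}$ with $X=\{x_1,\ldots,x_s\}$. If $k=2s$, use Theorem~\ref{T:known}(i) to decompose the edges between $X$ and $\Z_{2m}$ into $m$ cycles of length $k$. Otherwise decompose them into the paths
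\[(2i,\,x_1,\,2i+1,\,x_2,\,\ldots,\,x_s,\,2i+s)\qquad(0\leq i<m).\]
According as $k-2s$ is $1$, $2$ or $3$, close the $i$th path with $(2i+s,2i)$, with $(2i+s,2i+s+1,2i)$, or with $(2i+s,2i+s+1,2i+s+3,2i)$. The differences on a closing path are distinct and less than $m$, so the resulting $k$-cycles are edge-disjoint. Any cycle of the leftover that meets $X$ lies inside $X\cup\{y\}$ and so has length at most $s+1<k$. Thus the edge $x_1x_2$ cannot be covered.\smallskip

\noindent\textbf{Case 2.} Suppose that $k<n$ and $m=\frac{(n-1)(n-k)}{2k}+1$. Then
\[\tfrac12(n-1)(n-3)-km=\tfrac12(n-1)(k-3)-k\geq3,\]
so Theorem~\ref{T:known}(ii) gives $m$ edge-disjoint $k$-cycles that all avoid some vertex $y$. A completion would have only $\frac{n-3}2$ further cycles, whereas $y$ must lie in $\frac{n-1}2$.\smallskip

\noindent\textbf{Case 3.} Suppose that $k=n$. Then $D=n-1-2m$ is even and at most $\frac{n-3}2$. Let $L$ be a disjoint union of $D$-regular graphs of orders $\frac{n-1}2$ and $\frac{n+1}2$. By Theorem~\ref{T:known}(iii), $\Lc$ decomposes into $m$ Hamilton cycles, and $L$ has no Hamilton cycle.
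\end{proof}

\section{Strategy and preliminary results}\label{S:strategy}

For a set $S$ of vertices, $\Sc$ is its complement and $e_G(S,\Sc)$ is the number of edges of $G$ between the two. Almost everything we need to know about leftovers is in the next lemma.

\begin{lemma}\label{L:cut}
Let $n$ be $k$-admissible with $4\leq k<n$, let $h=\lfloor\frac k2\rfloor$, and let $L$ be the leftover of a partial $k$-cycle system $(V,\A)$ of order $n$ with $m\leq u(n,k)$ cycles. Then $L$ is even, $e(L)=tk$ for an integer $t\geq\frac{n-1}2$, $2m\leq n-h-2$, and $\delta(L)\geq h+1$. For every set $S$ of $s$ vertices,
\begin{equation}\label{E:cut}
e_L(S,\Sc)\geq
\begin{cases}
s(h+2-s)&\text{if $s\leq h$}\\
(s-h)(n-s-h)+2h&\text{if $s\geq h$.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $2m$ and $t$ come from the first and second terms of the minimum respectively. A $k$-cycle has an even number of edges between $S$ and $\Sc$, and so has at most $2\min\{s,h\}$. Hence $e_L(S,\Sc)\geq s(n-s)-(n-h-2)\min\{s,h\}$, which is \eqref{E:cut}. Taking $s=1$ gives the bound on $\delta(L)$.
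\end{proof}

When $k\leq\eps n$, we remove $k$-cycles from $L$ until the vertices of low degree are isolated, and then decompose the almost complete graph that remains. This outline follows \cite{DHblock,NSW}. When $k\geq\eps n$, either Theorem~\ref{T:linked} applies directly or $L$ is close to a union of two cliques. In the second case we use the few edges between the cliques to cover all the edges of the smaller one, and then apply Theorem~\ref{T:linked}.

We write $a\ll b$ to mean that $a$ is positive and sufficiently small in terms of $b$. An event holds \emph{whp} if its probability tends to $1$ as the order grows. Unless we say otherwise, concentration claims follow from the inequalities of Chernoff and Azuma, the latter also in its form for random permutations. A \emph{linear forest} is a union of vertex-disjoint paths of positive length. By K\"onig's theorem and the usual exchanges along alternating paths, a bipartite graph of maximum degree at most $\mu$ decomposes into $\mu$ matchings whose sizes differ by at most $1$. We call such a decomposition \emph{equitable}.

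A digraph of order $n$ is a \emph{robust $(\nu,\tau)$-outexpander} if, whenever $\tau n\leq|S|\leq(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ inneighbours in $S$. We apply this term to a graph by viewing each edge as two opposite arcs.

\begin{theorem}[\cite{KO,KOT}]\label{T:KO}
Let $1/n\ll\nu\leq\tau\ll\alpha$. Every robust $(\nu,\tau)$-outexpander of order $n$ with all indegrees and outdegrees at least $\alpha n$ has a Hamilton cycle. If it is regular, then it decomposes into Hamilton cycles.
\end{theorem}

\begin{theorem}[\cite{BKLO}]\label{T:BKLO}
Let $k\geq3$ and $1/n\ll\gamma\ll1/k$. An even graph $G$ of order $n$ has a $k$-cycle decomposition if $k$ divides $e(G)$ and $\delta(G)\geq(1-\gamma)n$.
\end{theorem}

Lov\'asz \cite{Lov} proved that every graph of order $n$ decomposes into at most $\frac n2$ paths and cycles. Applying this after adding a pendant edge at each vertex of even degree gives a well known consequence.

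\begin{theorem}[\cite{Lov}]\label{T:Lov}
Every graph has a decomposition into paths in which each vertex is an end of at most two paths.
\end{theorem}

Call a random subset $T$ of an $n$-set $V$ \emph{concentrated} if, for each $a:V\to[0,1]$, the sum $\sum_{v\in T}a(v)$ differs from its mean by more than $n^{2/3}$ with probability at most $2\exp(-n^{1/3}/3)$. Sets whose elements are chosen independently are concentrated. The following is the dependent rounding theorem of Gandhi, Khuller, Parthasarathy and Srinivasan, together with their Chernoff bounds for it.

\begin{theorem}[\cite{GKPS}]\label{T:round}
Given numbers $q(j,x)\in[0,1]$ for $1\leq j\leq t$ and $x\in V$, there are concentrated random sets $T_1,\ldots,T_t\subseteq V$ with $\Pr(x\in T_j)=q(j,x)$ that always have the following properties. Each $|T_j|$ is the floor or ceiling of $\sum_xq(j,x)$, and the number of sets containing $x$ is the floor or ceiling of $\sum_jq(j,x)$.
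\end{theorem}

We use some simple facts tacitly. An $(\ell,\eta)$-linked graph of order $n$ has minimum degree at least $\eta n$ and is $(\ell+1,\eta^2)$-linked. Deleting $\xi n$ vertices and a subgraph of maximum degree $\xi n$ destroys at most $2\ell\xi n^{\ell-1}$ walks of length $\ell$ between two surviving vertices. For $\ell\geq3$, all but $O(n^{\ell-2})$ of these walks are paths, or cycles if the ends coincide.

\begin{lemma}\label{L:sample}
Fix $\ell\geq2$, let $G$ have order $n$, and let $T$ be a concentrated random set of vertices with $\Pr(v\in T)=q(v)$. With probability $1-O(n^2\exp(-n^{1/3}/3))$ the following holds for all $x$ and $y$. The number of walks $xv_1\cdots v_{\ell-1}y$ with each $v_a\in T$ is within $\ell n^{\ell-4/3}$ of the sum of $q(v_1)\cdots q(v_{\ell-1})$ over all walks $xv_1\cdots v_{\ell-1}y$ in $G$.
\end{lemma}

\begin{proof}
Put $v_0=x$ and replace the indicator of $v_a\in T$ by $q(v_a)$ for $a=\ell-1,\ldots,1$ in turn. At stage $a$, for fixed $v_0,\ldots,v_{a-1}$, the sum over $v_a$ has nonrandom coefficients in $[0,n^{\ell-a-1}]$ that depend only on $v_{a-1}$ and $y$. Apply concentration to these $O(n^2)$ sums. Each stage then contributes an error of at most $n^{a-1}n^{\ell-a-1}n^{2/3}$.
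\end{proof}

\begin{lemma}\label{L:greedy}
Let $1/n\ll\xi\ll\eta,1/\ell$. In a graph of order $n$, take a list of pairs $(x_i,y_i)$ in which each vertex occurs at most $\xi n$ times. Suppose that, for each $i$ in turn, we are offered at least $\eta n^{\lambda_i-1}$ paths from $x_i$ to $y_i$ (cycles if $x_i=y_i$) of length $\lambda_i\in\{2,\ldots,\ell\}$, possibly depending on our earlier choices. Then we can choose one from each offer so that they are edge-disjoint and their union has maximum degree at most $3\sqrt\xi n$.
\end{lemma}

\begin{proof}
Avoid used edges, and avoid as internal vertices those that have already been internal $\sqrt\xi n$ times. This enforces the degree bound. At most $\ell\sqrt\xi n$ vertices are avoided, so only $O(\ell^2\sqrt\xi n^{\lambda_i-1})$ members of the $i$th offer are excluded.
\end{proof}

\begin{lemma}\label{L:linked}
For each $\zeta>0$ there are $\ell$ and $\eta>0$ such that the following holds for large $n$. If $G$ has order $n$, if $e_G(S,\Sc)\geq\zeta|S||\Sc|$ for all $S$, and if at least $\zeta n^2$ edges must be deleted to make $G$ bipartite, then $G$ is $(\ell,\eta)$-linked.
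\end{lemma}

\begin{proof}
All bounds and implied constants here depend only on $\zeta$. Say that $v$ is \emph{$j$-reachable} from $x$ if $\Omega(n^{j-1})$ walks of length $j$ join them. Fix $x$ and start with $S=N(x)$. Since $e_G(S,\Sc)\geq\zeta^2(n-1)|\Sc|$, at least $\frac12\zeta^2|\Sc|$ vertices of $\Sc$ have at least $\frac13\zeta^2n$ neighbours in $S$. Add them to $S$ and repeat. After boundedly many rounds $|\Sc|\leq\frac12\zeta n$, and then every vertex has $\Omega(n)$ neighbours in $S$. So each $v$ is $j(v)$-reachable from $x$ for some bounded $j(v)$.

At least $\zeta n^2$ edges $vw$ have $j(v)\equiv j(w)\pmod 2$. So $\Omega(n)$ vertices are reachable from $x$ with bounded lengths of both parities. Each is also reachable from any given $y$. Hence $y$ is $j$-reachable from $x$ for some bounded even $j\geq2$.

It remains to show that we can increase $j$ by $2$. There is a set $A$ of $\Omega(n)$ neighbours of $x$ from which $y$ is $(j-1)$-reachable. By the Cauchy--Schwarz inequality there are $\Omega(n^3)$ walks of length $2$ with both ends in $A$. Thus $y$ is $(j+2)$-reachable from $x$.
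\end{proof}

\begin{lemma}\label{L:ham}
Let $1/n\ll\nu\ll\tau\ll\eta,1/\ell$, and let $G$ be an $(\ell,\eta)$-linked graph of order $n$. Suppose its edges can be given weights in $[\eta,1]$ so that any two weighted degrees differ by at most $\nu n$. Then $G$ is a robust $(\nu,\tau)$-outexpander and has a Hamilton cycle.
\end{lemma}

\begin{proof}
We may assume that $\ell$ is even. Let $\tau n\leq|S|\leq(1-\tau)n$, let $T$ be the set of vertices with at least $\nu n$ neighbours in $S$, and suppose that $|T|<|S|+\nu n$. At most $\nu n^2$ arcs go from $S$ to $\overline T$. Comparing the weighted degree sums of $S$ and $T$, the arcs from $T$ to $\Sc$ have total weight at most $3\nu n^2$, so they number at most $3\nu n^2/\eta$. Every walk of even length from $S$ to $\Sc$ uses an arc of one of these two kinds. Hence $\tau(1-\tau)\eta n^{\ell+1}\leq4\ell\nu n^{\ell+1}/\eta$, a contradiction. Theorem~\ref{T:KO} now gives the Hamilton cycle.
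\end{proof}

The next proof uses auxiliary arcs to control the ends of paths, a device also used in \cite{GGKO,KO}.

\begin{lemma}\label{L:hamdec}
Let $1/n\ll\eta,1/\ell$. Let $z,y_1,\ldots,y_r$ be distinct vertices of a graph $G$ of order $n$ such that $G-z$ is $(\ell,\eta)$-linked. If $z$ has degree $r$, each $y_j$ has degree $2r-1$ and all other vertices have degree $2r$, then $G$ decomposes into $r$ Hamilton paths, the $j$th joining $z$ to $y_j$. Consequently, an even regular $(\ell,\eta)$-linked graph of order $n$ decomposes into Hamilton cycles.
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_r$ be the neighbours of $z$. By Lemma~\ref{L:greedy} there are edge-disjoint trails of bounded length in $G-z$ from $y_j$ to $v_j$. Direct them in this way, direct each $v_jz$ towards $z$, and add new arcs from $z$ to each $y_j$. The remaining edges form an even graph. Remove $4$-cycles from it until none is left, when $O(n^{3/2})$ edges remain, and decompose those edges into cycles. Direct every cycle cyclically, choosing the directions of the $4$-cycles independently at random. The result is an $r$-regular digraph $D$ with $r\geq\eta n/3$.

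Whp, for all sets $S$ and $T$, the number of arcs from $S$ to $T$ in $D$ is half the number in $G-z$, up to $o(n^2)$. Let $1/n\ll\nu\ll\tau\ll\eta,1/\ell$. It follows that all but $o(n)$ of the vertices with at least $\nu(n-1)$ neighbours in $S$ have at least $\nu n/3$ inneighbours in $S$. By Lemma~\ref{L:ham}, $G-z$ is a robust $(\nu,\tau/2)$-outexpander, and so $D$ is a robust $(\nu/3,\tau)$-outexpander. Apply Theorem~\ref{T:KO}. Each Hamilton cycle obtained contains exactly one new arc, and deleting these arcs gives the paths. For the last claim, delete half of the edges at one vertex and apply the first claim.
\end{proof}

\section{Decomposing linked graphs}\label{S:linked}

We first treat decompositions into linearly many cycles. The cycles will be divided into a bounded number of groups. All cycles in the $i$th group pass through a common \emph{core} $U_i$, and each also has its own \emph{tail} outside the core. The tails are found greedily, and they let us control exactly the length of each cycle and the number of cycles through each vertex. We then share the other edges among the cores so that Lemma~\ref{L:hamdec} applies to every core.

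\begin{lemma}\label{L:linear}
Let $1/n\leq1/k_0\ll\eta,1/\ell$, let $G$ be an even $(\ell,\eta)$-linked graph of order $n$, and let $t$ be an integer with $\frac12\Delta(G)\leq t\leq n/\eta$. Then $G$ decomposes into $t$ cycles. If $k=e(G)/t$ is an integer and $k\leq n-k_0$, then these can all be taken to have length $k$.
\end{lemma}

\begin{proof}
We refer to the situation in the last sentence as the \emph{uniform case}. Assume that $\ell\geq3$, and choose integers $K$ and $M$ with $1/k_0\ll1/M\ll1/K\ll\eta,1/\ell$. Implied constants in this proof depend only on $\eta$ and $\ell$. Let $p(x)=\deg_G(x)/(2t)$. Then $\eta^2/2\leq p(x)\leq1$ and $\sum_xp(x)=k$. Let $r=\lfloor t/M\rfloor=\Theta(n/M)$, and partition $\{1,\ldots,t\}$ into sets $J_i$, for $i\in\Z_M$, of sizes $r_i\in\{r,r+1\}$.\smallskip

\noindent\textbf{Step 1: the cores.} Fix a bijection $\pi:\Z_M\to\{1,\ldots,M\}$ such that, for all distinct $a_1,a_2,a_3\in\Z_M$ and all $\beta_1,\beta_2,\beta_3\in[0,1]$,
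\begin{equation}\label{E:pi}
|\{w\in\Z_M:\pi(w+a_c)\leq\beta_cM\text{ for }c=1,2,3\}|=\beta_1\beta_2\beta_3M+O(M^{2/3}).
\end{equation}
Almost all bijections have this property. Independently give each vertex $x$ a uniformly random \emph{type} $\phi(x)\in\Z_M$ and a uniformly random $K$-subset $S(x)$ of $\Z_M$. Let $b(x)=\lceil p(x)(M-K)\rceil$, and let $B(x)$ consist of the $b(x)$ elements $i\notin S(x)$ for which $\pi(i+\phi(x))$ is least. Put
\[U_i=\{x:i\in B(x)\},\qquad Y_i=\{x:i\in S(x)\}.\]
By symmetry under translation, $\Pr(x\in U_i)=b(x)/M$. An element $i\notin S(x)$ is in $B(x)$ if $\pi(i+\phi(x))\leq b(x)$, and only if $\pi(i+\phi(x))\leq b(x)+K$. So \eqref{E:pi} shows that $x$ lies in any three given cores with probability $\Omega(1)$. It also gives the first of the following estimates, and the second is then immediate:
\begin{equation}\label{E:meet}
|B(x)\cap B(y)|=
\begin{cases}
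p(x)p(y)M+O(M^{2/3})&\text{if $\phi(x)\neq\phi(y)$}\\
\Omega(M)&\text{always.}
\end{cases}
\end{equation}
By concentration and Lemma~\ref{L:sample}, whp the following hold for all vertices $x,y$ and all $i,i',i''$.
\begin{itemize}
\item[(a)] At most $2n/M$ vertices have any one type, $|Y_i|=(1+o(1))Kn/M$, $|Y_i\cap Y_{i'}|\leq2K^2n/M^2$ if $i\neq i'$, and $|U_i\cap U_{i'}\cap U_{i''}|=\Omega(n)$.
\item[(b)] $|N(x)\cap Y_i|=(1+o(1))\frac KM\deg_G(x)$ and $\sum_{v\in N(x)\cap U_i}1/p(v)=(1+O(\frac KM))\deg_G(x)$.
\item[(c)] There are $\Omega((Kn/M)^{\ell-1})$ walks of length $\ell$ from $x$ to $y$ with interior in $Y_i$. For each $\lambda\in\{\ell,\ell+1\}$ there are $\Omega(n^{\lambda-1})$ of length $\lambda$ with interior in $U_i\cap U_{i'}$.
\end{itemize}

Let $\sigma(x)=1-p(x)$ and $\Sigma=\sum_x\sigma(x)=n-k$. Define $g_i(x)$ to be $1$ on $U_i$, to be $(Mp(x)-b(x))/K$ on $Y_i$, and to be $0$ elsewhere. Its value on $Y_i$ lies between $p(x)-1/K$ and $p(x)$. We have $\sum_ig_i(x)=Mp(x)$, so $g_i(x)$ has mean $p(x)$ and variance at most $\sigma(x)$. In the uniform case $\Sigma\geq k_0$, and Chebyshev's inequality shows that with probability at least $\frac12$ we have, for all $i$,
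\begin{equation}\label{E:cheb}
\Bigl|\sum_xg_i(x)-k\Bigr|\leq\Sigma^{2/3},\qquad\sum_{x\in Y_i\cap Y_{i+1}}\sigma(x)\geq\Sigma/M^2.
\end{equation}
Fix an outcome satisfying (a)--(c) and, in the uniform case, \eqref{E:cheb}.\smallskip

\noindent\textbf{Step 2: the vertex sets of the tails.} We alter the values $g_i(x)$ with $x\in Y_i$, each by at most $\sigma(x)/K$, to obtain numbers $q_i(x)$ with
\begin{equation}\label{E:margins}
\sum_ir_iq_i(x)=tp(x)\ \text{ for all $x$},\qquad\sum_xq_i(x)=k\ \text{ for all $i$ in the uniform case.}
\end{equation}
Both $\sum_ir_i(1-g_i(x))$ and $t\sigma(x)$ lie between $rM\sigma(x)$ and $(r+1)M\sigma(x)$. So we obtain the first equation by shifting the $K$ values with $i\in S(x)$ by at most $M\sigma(x)/r$ each.

In the uniform case, the errors $\rho_i$ in the second equation now satisfy $|\rho_i|\leq2\Sigma^{2/3}$ and $\sum_ir_i\rho_i=0$. For $i=1,\ldots,M-1$, share the amount $r_1\rho_1+\cdots+r_i\rho_i$ among the vertices $x\in Y_i\cap Y_{i+1}$ in proportion to $\sigma(x)$. Subtract the share of $x$ from $r_iq_i(x)$ and add it to $r_{i+1}q_{i+1}(x)$. This gives \eqref{E:margins}, and by \eqref{E:cheb} it changes each value by $O(M^3\Sigma^{-1/3})\sigma(x)$, as required. In particular $q_i(x)\in[0,1]$ and $|q_i(x)-p(x)|\leq2/K$ for $x\in Y_i$.

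Apply Theorem~\ref{T:round} with $q(j,x)=q_i(x)$ when $j\in J_i$ and $x\in Y_i$, and with $q(j,x)=0$ otherwise. We obtain sets $T_j\subseteq Y_i$ for $j\in J_i$. By \eqref{E:margins}, each vertex $x$ lies in exactly $\frac12\deg_G(x)$ of the $t$ sets $U_i\cup T_j$, and in the uniform case these all have size $k$. By (a)--(c) and Lemma~\ref{L:sample} we may assume that $|T_j|=\Theta(Kn/M)$, that $G[T_j]$ is $(\ell,\Omega(1))$-linked, and that for every vertex $x$ of $G$
\begin{equation}\label{E:tail}
\sum_{y\in N(x)\cap T_j}\frac1{p(x)p(y)}=\bigl(1+O(\tfrac1K)\bigr)\frac{2tK}M.
\end{equation}

\noindent\textbf{Step 3: the tails.} Choose edge-disjoint Hamilton cycles $C_j$ of the graphs $G[T_j]$ one at a time. By (a), at any stage and for any $x$ and $i$, the number of used edges from $x$ to $Y_i$ is at most $2r_i+2K^3n/M^2=O(n/M)$. This is $O(|T_j|/K)$. So by \eqref{E:tail} the next cycle is supplied by Lemma~\ref{L:ham}, with weights $\eta^4/(4p(x)p(y))$.

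Choose distinct vertices $z_i\in U_i$. For each $j\in J_i$ choose an unused edge $z_iv_j$ with $v_j\in T_j$. This is possible because $z_i$ has $\Omega(Kn/M)$ neighbours in $T_j$ and only $O(n/M)$ are excluded. Then let $v_j'$ be a neighbour of $v_j$ on $C_j$, and choose unused edges $v_j'y_j$ so that the $y_j$ with $j\in J_i$ are distinct vertices of $U_i\setminus\{z_i\}$. Here there are $\Omega(n)$ candidates, and every vertex always meets $O(Kn/M)$ used edges. Let
\[P_j=C_j-v_jv_j'+z_iv_j+v_j'y_j.\]
This is a path from $z_i$ to $y_j$ with interior $T_j$.

Let $G'$ be $G$ without the edges of the $P_j$. For $x\in U_i$, let $d_i(x)$ be $2r_i$ minus the number of paths $P_j$ with $j\in J_i$ that end at $x$. Let $d_i(x)=0$ for $x\notin U_i$. Then $\sum_id_i(x)=\deg_{G'}(x)$, and $\sum_xd_i(x)$ is even. We will decompose $G'$ into linked graphs $G_i$ on $U_i$ with degrees $d_i$.\smallskip

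\noindent\textbf{Step 4: a fractional decomposition.} For each edge $xy$ of $G'$ put
\[w_i(xy)=\frac{d_i(x)d_i(y)}{\sum_{i'}d_{i'}(x)d_{i'}(y)}.\]
The denominator is $4r^2(|B(x)\cap B(y)|+O(1))$. So by \eqref{E:meet}, $w_i$ is $\Theta(1/M)$ on the edges of $G'[U_i]$. By \eqref{E:meet}, (a) and (b), for $x\in U_i$,
\[\sum_yw_i(xy)=\bigl(1+O(M^{-1/3})\bigr)\frac{d_i(x)\deg_G(x)}{2rMp(x)}=d_i(x)-\eps_i(x),\quad\text{where }\eps_i(x)=O(nM^{-4/3}).\]
Since $\sum_iw_i=1$, we have $\sum_{i\in B(x)}\eps_i(x)=0$.

Let $x\in U_i\cap U_{i'}$ and let $\lambda$ be the odd member of $\{\ell,\ell+1\}$. By (c), $G'[U_i\cap U_{i'}]$ has $\Omega(n^{\lambda-1})$ closed walks of length $\lambda$ at $x$. Weight the successive edges of each by $\frac12,-\frac12,\ldots,\frac12$, and let $f_{x,i,i'}=f_{x,i',i}$ be the average of these weightings. It has weighted degree $1$ at $x$ and $0$ elsewhere. Its values are $O(1/n)$ on edges at $x$ and $O(1/n^2)$ on other edges. Define
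\[w_i'=w_i+\sum_{x\in U_i}\ \sum_{i'\in B(x)}\frac{\eps_i(x)-\eps_{i'}(x)}{b(x)}f_{x,i,i'}.\]
Then $w_i'$ has weighted degrees exactly $d_i$, and $\sum_iw_i'=1$ by antisymmetry. Also $w_i'-w_i=O(M^{-4/3})$. So $w_i'$ is still $\Theta(1/M)$ on $G'[U_i]$ and zero elsewhere.\smallskip

\noindent\textbf{Step 5: an exact decomposition.} Independently give each edge $e$ of $G'$ colour $i$ with probability $w_i'(e)$. Whp the degree of each $x$ in each colour $i$ is within $n^{2/3}$ of $d_i(x)$. Whp also, for all $i,i'$ (equal or not) and $\lambda\in\{\ell,\ell+1\}$, any two vertices of $U_i\cap U_{i'}$ are joined by $\Omega(M^{-\lambda}n^{\lambda-1})$ paths of length $\lambda$ coloured $i,i',i,\ldots$ in turn. As usual, these are cycles if the two vertices coincide. Fix such a colouring.

For $x\in U_i\cap U_{i'}$ with $i\neq i'$, the \emph{request} $(x;i,i')$ asks that $x$ lose an edge of colour $i$ and gain one of colour $i'$. All degrees can be corrected by a list of requests with at most $Mn^{2/3}$ at each vertex. For each request $(x;i,i')$ on this list with $0\notin\{i,i'\}$, choose $y\in U_i\cap U_{i'}\cap U_0$ and add the requests $(y;i,i')$, $(y;i',0)$ and $(y;0,i)$. Together these three have no effect, and by (a) we can spread them so that each vertex has $o(n)$ requests. Each unordered pair of nonzero colours now occurs in an even number of requests. So does each single colour $i$, because $\sum_xd_i(x)$ is even. Hence so does each pair $\{i,0\}$.

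We can therefore pair up the requests so that partners involve the same two colours. Two partners are both fulfilled by exchanging the colours on one alternating path or cycle of length $\ell$ or $\ell+1$, the parity being chosen appropriately. By Lemma~\ref{L:greedy} these can be taken edge-disjoint, with a union of maximum degree $o(n)$. After the exchanges, the edges of colour $i$ form an $(\ell,\Omega(M^{-\ell}))$-linked graph $G_i$ on $U_i$ with degrees $d_i$.

By Lemma~\ref{L:hamdec}, $G_i$ decomposes into Hamilton paths from $z_i$ to $y_j$ for $j\in J_i$. Adding $P_j$ to the path that ends at $y_j$ gives a cycle with vertex set $U_i\cup T_j$. These $t$ cycles decompose $G$.
\end{proof}

Shorter cycles are obtained by repeatedly splitting the graph along the lines of an affine plane.

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:linked}}}]
Part (i) is Lemma~\ref{L:linear} with $t=\frac12\Delta(G)$. The conditions in (ii) are necessary because a vertex $x$ lies in $\frac12\deg_G(x)$ of the $e(G)/k$ cycles. For sufficiency, let $c=1/(10\ell)$ and $1/k_0\ll1/C\ll\eta,1/\ell$, and fix $k\geq k_0$. We use induction on $n\geq k+k_0$, assuming only that $G$ is $(\ell,\eta_n)$-linked, where
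\[\eta_n=\eta\bigl(1-\tfrac12(k/n)^{c/2}\bigr).\]
If $n\leq Ck$, apply Lemma~\ref{L:linear} with $1/C$ in place of $\eta$.

Otherwise take a prime $q$ with $(n/k)^c\leq q\leq2(n/k)^c$, and assign the vertices independently and uniformly to the points of the affine plane of order $q$. Let $V_a$ be the set assigned to the point $a$, and let $V_\Lambda$ be the set assigned to points of the line $\Lambda$. Since $q^{2\ell}=O(n^{1/5})$, Lemma~\ref{L:sample} lets us assume the following. The sizes of $V_a$ and $V_\Lambda$ are within $n^{2/3}$ of $n/q^2$ and $n/q$. Each $G[V_\Lambda]$ is $(\ell,\eta_n-1/q)$-linked. Any two vertices of $G$ are joined by at least $\frac13\eta|V_a|^{\ell-1}$ walks of length $\ell$ with interior in $V_a$. Because $k+q^4$ is a very small fraction of $|V_a|$, the last property lets us find all the cycles needed below, by building a path greedily and closing it with a path of length $\ell$.

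The pairs $ab$ for which an odd number of edges join $V_a$ to $V_b$ form an even graph. This graph is a sum modulo $2$ of at most $q^4$ triangles. For each such triangle $aa'a''$, remove from $G$ a $k$-cycle that has two consecutive vertices in $V_a$ and $V_{a'}$ and all its other vertices in $V_{a''}$. Now an even number of edges join any two parts $V_a$ and $V_b$. Put these edges in a graph $G_\Lambda$ on $V_\Lambda$, where $\Lambda$ is the line through $a$ and $b$.

Call the lines of one parallel class vertical. For each other line $\Lambda$ and each $a\in\Lambda$, an even number of vertices of $V_a$ have odd degree in $G_\Lambda$. Use Lemma~\ref{L:greedy} to join them in pairs by paths inside $V_a$, all edge-disjoint, and add these paths to $G_\Lambda$. Give the remaining edges inside $V_a$ to the vertical line through $a$. Every $G_\Lambda$ is now even.

Fix a nonvertical line $\Lambda_0$. For each other nonvertical line $\Lambda$, make $e(G_\Lambda)$ divisible by $k$ by taking from a vertical line a cycle of suitable length in $[k,2k)$ that lies inside one part of $V_\Lambda$. Then make the same true of each vertical line by passing such a cycle to $\Lambda_0$. It follows that $k$ also divides $e(G_{\Lambda_0})$.

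Each $G_\Lambda$ is obtained from $G[V_\Lambda]$ by deleting a subgraph of maximum degree at most $2n/q^2$, so it is $(\ell,\eta_n-O(\ell/q))$-linked. Its order $n'$ satisfies $\eta_n-\eta_{n'}\geq\frac12\eta(k/n)^{c/2}\geq\frac12\eta q^{-1/2}$, so it is $(\ell,\eta_{n'})$-linked. Also $n'\geq2k/\eta$, which gives $n'\geq k+k_0$ and $k\Delta(G_\Lambda)\leq2e(G_\Lambda)$. By induction every $G_\Lambda$ has a $k$-cycle decomposition.
\end{proof}

\section{Short cycles}\label{S:short}

In this section and the next, $n$, $k$, $h$, $m$, $t$, $\A$ and $L$ are as in Lemma~\ref{L:cut}. In this section $X$ is the set of vertices of degree less than $n/100$ in $L$. Call a path \emph{closable} if its ends are outside $X$ and either it has length at most $k-3$, or it has length $k-2$ and the degrees of its ends in $L$ sum to at least $1.001n$.

\begin{lemma}\label{L:exits}
Let $1/n\ll\eps\ll1$ and $4\leq k\leq\eps n$. After at most one $k$-cycle is deleted from $L$, the edges meeting $X$ decompose into closable paths with all internal vertices in $X$, at most $4k$ of which have length greater than $2$.
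\end{lemma}

\begin{proof}
Let $s=|X|$. Since $2e(\Lc)\leq kn$ we have $s\leq2k$. Call the edges between $X$ and $\overline X$ \emph{exits}, and let $f(x)$ be the number of exits at $x\in X$. If $s>h$, then \eqref{E:cut} gives
\begin{equation}\label{E:exits}
\tfrac1{100}sn\geq\sum_{x\in X}f(x)\geq0.9(s-h)n,
\end{equation}
and so $h\geq89$ and $s\leq\frac{90}{89}h$. If $s\leq h$, then $f(x)\geq2$ for all $x\in X$ because $\delta(L)\geq h+1$.

We use the following observation. Suppose that $L[X]$ is decomposed into paths and each $x$ is an end of at most $2\lfloor f(x)/2\rfloor$ of them. Divide the path ends at $x$ into pairs and at most one singleton, and allot two exits at $x$ to each of these groups. Form a graph on the path ends by joining the two ends of each path and the two members of each pair. Its components are paths and even cycles, so it can be properly coloured from any lists of size $2$. Take as lists the outer vertices of the allotted exits. This extends every path, by exits not used elsewhere, to a path with two distinct ends outside $X$. As $L$ is even, the exits remaining at each $x$ pair up into paths of length $2$.\smallskip

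\noindent\textbf{Case 1.} Suppose that $k\geq7$. Then $s+1\leq k-3$, so every path with ends outside $X$ and interior in $X$ is closable. If $s\leq h$, apply Theorem~\ref{T:Lov} and the observation.

Now let $s>h$ and $A=\{x\in X:f(x)\leq1\}$. Each $x\in A$ has at least $h$ neighbours in $X$. By \eqref{E:exits}, these neighbours have at least $(s-h)(0.9n-n/100)\geq n/2$ exits in all. Choose greedily, for each $x\in A$, a set $R(x)$ of $3+f(x)$ neighbours in $X$, so that a vertex $z$ lying in $c(z)\geq1$ of the sets has $f(z)\geq3c(z)+3$. This is possible because the vertices with $f(z)<3c(z)+6$ have at most $18s$ exits in all, while those already in $R(x)$ have at most $3n/100$. Note that $R(x)\cap A=\emptyset$.

Delete from $L[X]$ the edges from each $x\in A$ to $R(x)$, and apply Theorem~\ref{T:Lov} to what remains. Each $x\in A$ has odd degree there, so it is an end of exactly one path. If $x\in A$ has an exit $xy$, remove one vertex $z$ from $R(x)$ and set aside a path $yxzy'$, where $zy'$ is an unused exit. Now $|R(x)|=3$ for all $x\in A$.

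Consider each $x\in A$ in turn, and let $P$ be the path currently ending at $x$. If some $z\in R(x)$ is not on $P$, extend $P$ by $xz$. Otherwise let $z'$ and $z$ be the first and second vertices of $R(x)$ along $P$ from $x$, cut $P$ at $z'$, and extend the piece containing $x$ by $xz$. In both cases, make the other two edges from $x$ to $R(x)$ into a new path. Then $x$ is no longer an end, and each vertex of $R(x)$ gains at most three ends. When we finish, no path ends in $A$ and the observation applies with the unused exits. At most $4s\leq4k$ of the resulting paths have length greater than $2$.\smallskip

\noindent\textbf{Case 2.} Suppose that $k\in\{5,6\}$. Then $s\leq h\leq3$. Apply the observation to the decomposition of $L[X]$ into single edges. The resulting paths have length at most $3$, and they are plainly closable unless $k=5$ and $s=2$. But whenever $h=s=2$, applying \eqref{E:cut} to $X\cup\{y,y'\}$ gives $\deg_L(y)+\deg_L(y')\geq1.9n$ for all distinct $y,y'\notin X$.\smallskip

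\noindent\textbf{Case 3.} Suppose that $k=4$. Then $s\leq2$ and $\delta(L)\geq4$. If $X=\{x\}$, let $d_1\leq d_2\leq\cdots$ be the degrees of the neighbours of $x$. Applying \eqref{E:cut} to $x$ together with its first three or four neighbours gives
\[d_1+d_2+d_3\geq1.99n-O(1),\qquad d_1+3d_4\geq2.99n-O(1).\]
As $d_1\geq n/100$, both $d_1+d_4$ and $d_2+d_3$ exceed $1.001n$. So we pair the first neighbour with the fourth and pair the others arbitrarily.

If $X=\{x,x'\}$, then all paths of length $2$ with ends outside $X$ are closable, as in Case 2. So it suffices to find a $4$-cycle of $L$ through $xx'$ when this is an edge of $L$. Let $a=\deg_L(x)-1\geq3$ and $a'=\deg_L(x')-1\geq3$. There are at least $\frac12a(a'-1)$ pairs $\{y,y'\}$ outside $X$ with $xy,x'y'\in E(L)$. Since $m\leq\frac{n-5}2$, at most $\frac{a-3}2$ cycles of $\A$ avoid $x$ and at most $\frac{a'-3}2$ avoid $x'$. A cycle of $\A$ avoiding $j$ vertices of $X$ has $2j$ edges outside $X$, so $\A$ covers at most $a+a'-6$ of our pairs. Now
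\[\tfrac12a(a'-1)-(a+a'-6)=\tfrac12(a-2)(a'-3)+3>0.\]
Hence one of the pairs is an edge of $L$, and it gives the required $4$-cycle.
\end{proof}

\begin{lemma}\label{L:short}
If $1/n\ll\eps\ll1$ and $4\leq k\leq\eps n$, then $L$ has a $k$-cycle decomposition.
\end{lemma}

\begin{proof}
Take $k_0$ from Theorem~\ref{T:linked} with $(\ell,\eta)=(2,\frac12)$, and let $\eps\ll\gamma\ll1/k_0$. Let $B$ be the set of vertices of degree less than $(1-\gamma)n$ in $L$. Since $2e(\Lc)\leq kn$, we have $|B|\leq2k/\gamma$. We cover the edges meeting $B$ by $k$-cycles in two rounds. In the first we extend to $k$-cycles the paths given by Lemma~\ref{L:exits} and the remaining edges inside $B\setminus X$. Afterwards each vertex of $B$ has an even number of unused edges, all going to $\overline B$. We pair these into paths of length $2$ and extend those in the second round. In each round all the paths are closable, and each vertex is an end of at most $|B|$ of them.

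In a given round there are at most $|B|n$ paths of length at most $2$, and each meets fewer than $3n$ others. Partition them into $3n$ classes of vertex-disjoint paths, and split each class into as few \emph{bundles} of at most $\max\{1,\lfloor k/5\rfloor\}$ paths as possible. Let each longer path be a bundle by itself. This gives at most $4k+3n+10|B|n/k\leq30n/\gamma$ bundles. We join the paths of each bundle cyclically into a $k$-cycle by connecting paths with interiors outside $B$. The connecting paths can be given length at least $3$, unless the bundle is a single path of length $k-2$.

Choose the connecting paths greedily, never using a vertex internally once it has been so used $\gamma n$ times. The two rounds use at most $60\eps n^2/\gamma$ edges. So at each stage at most $2\gamma n$ vertices are unavailable as internal vertices, counting those in $B$ or on the current cycle. Also, each vertex outside $X$ has used at most $3\gamma n$ of its edges to $\overline B$. Thus we can walk from one end $y$ towards the other end $y'$, choosing the last internal vertex as a common neighbour of its predecessor and $y'$. The degrees of these two vertices in $L$ sum to at least $1.001n$, either because the predecessor lies outside $B$ or by the definition of closable. So such a choice exists.

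The unused edges form an even graph on $\overline B$ with minimum degree at least $(1-5\gamma)n$, and $k$ divides their number. This graph has a $k$-cycle decomposition by Theorem~\ref{T:linked}(ii) if $k\geq k_0$ and by Theorem~\ref{T:BKLO} otherwise.
\end{proof}

\section{Long cycles}\label{S:long}

We begin with a lemma for joining prescribed pairs by long paths in an almost complete graph, in such a way that the unused edges are evenly spread.

\begin{lemma}\label{L:connect}
Let $1/N\ll\gamma\ll\xi\ll\theta$, and let $G$ be a graph of order $N$ with $\delta(G)\geq(1-\gamma)N$. Let $M_1,\ldots,M_q$ be nonempty sets of at most $\gamma N$ disjoint pairs of vertices, with each vertex occurring in at most $\gamma N$ of the sets. Let $k_1,\ldots,k_q$ be integers in $[\theta N,(1-\theta)N]$ such that $D=N-\frac2N\sum_ik_i$ is at least $\theta N$. Then $G$ has edge-disjoint linear forests $H_1,\ldots,H_q$ such that
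\begin{itemize}
\item[\textup{(i)}] $H_i$ has $k_i$ edges and its components join precisely the pairs in $M_i$;
\item[\textup{(ii)}] the unused edges form a $(2,\theta^2/16)$-linked graph with all degrees within $\xi N$ of $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma\ll1/K\ll\xi$, and let implied constants depend only on $\theta$. Note that $q=O(N)$. Partition $V(G)$ into $K$ parts as equally as possible. Put each edge in a reserve graph $R$ with probability $\theta/2$. We may assume that, in every part, any two vertices have at least $\theta^2N/(8K)$ common neighbours in $R$, and that the number of neighbours of each vertex in $G-R$ is within $2\gamma N$ of $(1-\theta/2)N/K$. Decompose the edges of $G-R$ between each two parts equitably into $\mu=\lceil(1-\theta/2)N/K+2\gamma N\rceil$ matchings. Each of these misses $O(\gamma N)$ vertices of the two parts, and each such vertex is missed by $O(\gamma N)$ of them.

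Let $\lambda_i=\lfloor k_iK/N\rfloor-3$, and choose for each $i$ an independent uniformly random sequence of $\lambda_i+1$ distinct parts. The expected number of sequences in which two given parts are consecutive is $\sum_i\lambda_i/\binom K2\leq(1-\theta)N/(K-1)$. So we may assume that this number is at most $\mu$. We may also assume that each part is first or last in $O(N/K)$ sequences, and lies in $N-D+O(N/K)$ consecutive pairs altogether.

For each two parts, assign distinct matchings uniformly at random to the sequences in which those parts are consecutive. A matching assigned to the $i$th sequence joins a given vertex $x$ to a vertex of $M_i$ with probability at most $2\gamma N/\mu$. So we may assume that, for each $x$, this happens $O(K\gamma N)$ times in all.

Let $H_i'$ be the union of the matchings assigned to the $i$th sequence, without the edges that meet vertices of $M_i$. It is a linear forest with $\lambda_iN/K+O(K\gamma N)$ edges and $N/K+O(K\gamma N)$ components. Each vertex is an end in $O(N/K)$ of these forests and has total degree $N-D+O(N/K)$ in them.

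We form $H_i$ by adding connecting paths. One pair of $M_i$ is joined through all the components of $H_i'$, and each other pair is joined directly. This needs $N/K+O(K\gamma N)$ connecting paths. Since $3N/K\leq k_i-\lambda_iN/K\leq4N/K$, we can prescribe their lengths in $\{2,\ldots,5\}$ so that $H_i$ has $k_i$ edges. At least $\theta K$ parts are not in the $i$th sequence. So for a connecting path of length $\lambda$ there are $\Omega(N^{\lambda-1})$ choices in $R$ whose interior lies in those parts and avoids $M_i$ and the other connecting paths of $H_i$. By Lemma~\ref{L:greedy} we can choose all the connecting paths to be edge-disjoint, with a union of maximum degree $O(N/\sqrt K)$. This gives the degrees in (ii), and the unused edges of $R$ give the linkedness.
\end{proof}

Next we describe the leftovers to which Theorem~\ref{T:linked} does not apply. Given a partition of $V$ into two \emph{sides}, let $d(v)$ and $f(v)$ be the numbers of neighbours in $L$ that $v$ has on its own side and on the other side.

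\begin{lemma}\label{L:structure}
Let $1/n\ll\gamma\ll\eps$ and $\eps n\leq k<n$, and suppose that $L$ has no $k$-cycle decomposition. Then $k\leq0.6n$, and there are a partition $\{X,Y\}$ of $V$ and a set $Z$ such that, with $s=|X|$,
\begin{itemize}
\item[\textup{(i)}] $|Z|\leq\gamma n$, $|s-h|\leq\gamma n$ and $e_L(X,Y)\leq\gamma^2n^2$;
\item[\textup{(ii)}] each vertex outside $Z$ has at most $\gamma n$ nonneighbours on its own side, and at most $\gamma n$ neighbours that are in $Z$ or on the other side;
\item[\textup{(iii)}] $f(v)\leq d(v)$ for every vertex $v$;
\item[\textup{(iv)}] $e_L(X,Y)\geq2s$, and $e_L(X,Y)>2.5s$ if $d(v)-f(v)<0.1s$ for some $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $1/n\ll\zeta\ll\gamma$. By admissibility, $k\neq n-1$ and $k$ divides $(n-k)(n-k-1)$, so $n-k\geq\sqrt{\eps n}$. By Lemma~\ref{L:cut}, $k\Delta(L)\leq2e(L)$. Also
\[e(\Lc)=km\leq\min\bigl\{\tfrac14k(2n-k),\tfrac12n(n-k)\bigr\}\leq0.21n^2,\]
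so at least $0.03n^2$ edges must be deleted to make $L$ bipartite. By Theorem~\ref{T:linked}(ii) and Lemma~\ref{L:linked}, there must be a set $S$ with $|S|\leq n/2$ and $e_L(S,\Sc)<\zeta|S||\Sc|$.

If $k>0.6n$, then $m\leq n/3$ and $\delta(L)\geq n/3-1$. This forces $|S|\geq0.33n$ and hence $e(\Lc)>0.21n^2$, a contradiction. So $k\leq0.6n$, and \eqref{E:cut} gives $|S|=h+O(\zeta n)$. As $e(\Lc)\leq h(n-h)+n$, it follows that $L$ differs from $K_S\cup K_{\Sc}$ in $O(\zeta n^2)$ pairs. Let $Z$ be the set of vertices lying in more than $\gamma n/2$ of these pairs, so that $|Z|\leq\gamma n/2$. Among the partitions with $S\setminus Z\subseteq X$ and $\Sc\setminus Z\subseteq Y$, choose one minimising $e_L(X,Y)$. Then (i), (ii) and (iii) hold.

By \eqref{E:cut}, a set of size $s'$ with $|s'-h|\leq2\gamma n$ sends at least $2s'$ edges to its complement, and at least $3s'$ unless $s'=h$. So $e_L(X,Y)\geq2s$, and if $e_L(X,Y)\leq2.5s$ then $s=h$. In that case, moving any vertex $v$ to the other side shows that $2.5s+d(v)-f(v)\geq3(s-1)$. This proves (iv).
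\end{proof}

\begin{lemma}\label{L:long}
If $1/n\ll\eps$ and $\eps n\leq k<n$, then $L$ has a $k$-cycle decomposition.
\end{lemma}

\begin{proof}
Let $1/n\ll\gamma\ll\xi\ll\theta\ll\eps$. We may assume the conclusions of Lemma~\ref{L:structure}, to which (i)--(iv) now refer. Let $X'=X\setminus Z$, $Y'=Y\setminus Z$ and $q=\lceil1.6s\rceil$. Then $\eps n/3\leq s\leq0.301n$ and $t-q\geq0.01n$. By (iii), every vertex has $f(v)\leq s$ and $d(v)\geq0.49s$.

We build edge-disjoint linear forests $F_1,\ldots,F_q$, all initially empty, that cover every edge meeting $X$ and have all their ends in $Y'$. We then close them into $k$-cycles. By (ii), a vertex of $X'$ lies in at most $\gamma n$ of the forests until we begin to use edges inside $X'$, and likewise for $Y'$.\smallskip

\noindent\textbf{Step 1: edges between the sides.} Call $z$ \emph{balanced} if $d(z)-f(z)<0.1s$. Such a vertex has $f(z)\geq0.44s$ and lies in $Z$. For each balanced $z$, set aside $\lceil s/100\rceil$ edge-disjoint paths of length $2$ with centre $z$ whose ends are on the other side and outside $Z$. Let $\Gamma$ consist of the other edges between $X$ and $Y$. Then $e(\Gamma)$ is even. By (iv), $e(\Gamma)\geq2s$, and $e(\Gamma)\geq0.95e_L(X,Y)\geq2.3s$ if there is a balanced vertex.

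Decompose $\Gamma$ equitably into $s$ matchings. Their sizes lie between $2$ and $\gamma n$. Pair up those of odd size. From each such pair remove two disjoint edges, one from each matching, to form a new matching. There are now at most $1.5s$ matchings, all of positive even size. Split off pairs of edges from the larger ones until either all have size $2$ or there are $q$ of them. Take the resulting matchings as $F_1,\ldots,F_{q_0}$. Then $q_0\geq s$, and $q_0\geq1.15s$ if there is a balanced vertex. Moreover, at least $0.1s$ of the matchings have size $2$.

Colour the vertices red and blue at random. By averaging, for some colouring there are $\lceil s/200\rceil$ matchings that each consist of one edge with two red ends and one with two blue ends. Fix such a collection and call these forests \emph{special}.\smallskip

\noindent\textbf{Step 2: small pieces.} A \emph{piece} is a path set aside in Step 1, or an edge inside $Z\cap X$ or $Z\cap Y$. Its \emph{root} is its centre in the first case and an arbitrary end in the second. There are at most $\gamma n^2$ pieces, and each vertex lies in at most $0.02s$ of them. We add each piece to a nonspecial forest $F_i$, with $i\leq q_0$ unless the piece is an edge inside $Y$.

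At least $0.09s$ of the permitted forests contain no edge of $\Gamma$ at the root $z$. Indeed, if $z$ is balanced then $q_0-f(z)\geq0.15s$; if $z\in X$ is not balanced then $q_0-f(z)\geq0.1s$; and always $q-f(z)\geq0.6s$. Among these forests we can choose one that has fewer than $\sqrt\gamma n$ pieces, has no piece meeting the new piece, and contains none of the new piece's vertices outside $Z$. The new piece then either forms a component with both ends on one side, or extends a component without changing the sides of its ends.

A vertex $z\in Z$ now lies in at most $f(z)+\gamma n$ forests, and in at most $f(z)$ if it is balanced. So in either case the number of forests containing $z$ is at most
\begin{equation}\label{E:load}
\min\bigl\{\tfrac12\deg_L(z),\,1.01s\bigr\}.
\end{equation}

\noindent\textbf{Step 3: the remaining edges at $Z\cap X$.} Let $z\in Z$, and let $I$ be a set of at most $\frac12\deg_L(z)$ indices that includes every $i$ with $z\in V(F_i)$. To \emph{saturate $z$ in $I$} is to bring its degree up to $2$ in each $F_i$ with $i\in I$, by adding unused edges $zv$ with $v\notin V(F_i)$. This is always possible. There are at least as many unused edges at $z$ as places to be filled, there are at least $s/3$ of them, and they all go to vertices outside $Z$ on the side of $z$. Each place is forbidden to $O(\sqrt\gamma n)$ edges and each edge is forbidden from at most $2\gamma n$ places. So Hall's theorem applies.

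For each $z\in Z\cap X$ we have $\frac12\deg_L(z)\leq q_0-0.05s$, whether or not $z$ is balanced. So, by \eqref{E:load}, we can saturate these vertices in turn, each in a set of exactly $\frac12\deg_L(z)$ indices $i\leq q_0$, without introducing any of them to a new special forest. All edges meeting $Z\cap X$ are now used. For $i\leq q_0$, the ends of $F_i$ lie in $X'\cup Y$, and a positive even number of its components have one end on each side. For $i>q_0$, the forest $F_i$ lies inside $Y$.\smallskip

\noindent\textbf{Step 4: the edges inside $X'$.} Each special forest consists of two paths. Call these \emph{halves}, and give each the colour of the ends of its edge in $\Gamma$. A half has exactly one vertex in $X'$, which is one of its ends and which we call its \emph{tip}. A red half and a blue half are disjoint unless they have the same tip.

Two halves of the same colour are \emph{matchable} if their tips coincide or are joined by an unused edge of $L$. A \emph{hook} consists of a matchable red pair and a matchable blue pair, together with any such joining edges, such that no red tip equals a blue tip. Choose $r=\lceil s/1000\rceil$ hooks greedily, with no half or edge used twice. This is possible because each vertex is the tip of at most $\gamma n$ halves, and so by (ii) any $s/1000$ halves of one colour include a matchable pair. At least $s/400$ halves of each colour remain. By Hall's theorem we can regroup them into forests that each consist of a red half and a blue half with different tips.

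Outside the hooks there are now $q_0-2r$ forests meeting $X$. For each of them, choose a pairing $M_i$ of its ends in $X'$ such that joining the pairs gives a linear forest with all ends in $Y$. To do so, pair up the components with one end on each side, and insert the components with both ends in $X'$ in series between one of these pairs.

Apply Lemma~\ref{L:connect}, with $\gamma^{1/3}$ in place of $\gamma$, to these pairings in $L[X']$ without the hook edges. Choose the $k_i$ as equal as possible subject to $|D-(2r-2\xi s)|\leq1$. They then lie between $0.3|X'|$ and $0.6|X'|$. Add each $H_i$ to its forest. The unused edges inside $X'$ form a $(2,\theta^2/16)$-linked graph $G^*$ with degrees between $2r-4\xi s$ and $2r$. It is even, because every forest and every hook now has even degree at each vertex of $X'$.

Let $a_j$ be a red tip and $b_j$ a blue tip of the $j$th hook. We decompose $G^*$ into cycles $C_1,\ldots,C_r$ with $a_j,b_j\in V(C_j)$. Let $g=\lceil\sqrt\xi s\rceil$. Let each $x\in X'$ choose $r-\frac12\deg_{G^*}(x)\leq2\xi s$ indices $j\leq g$ with $x\notin\{a_j,b_j\}$. This can be done greedily so that each index is chosen at most $5\sqrt\xi s$ times. For $j=1,\ldots,g$ in turn, Lemma~\ref{L:ham} gives a cycle $C_j$ of unused edges through precisely the vertices of $X'$ that did not choose $j$. What remains of $G^*$ is $2(r-g)$-regular and $(2,\theta^2/20)$-linked. By Lemma~\ref{L:hamdec} it decomposes into Hamilton cycles $C_{g+1},\ldots,C_r$.

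Cut $C_j$ at $a_j$ and $b_j$ into two paths. If the other red tip $a_j'$ of the hook differs from $a_j$, then it lies on at most one of these paths, and we append the edge $a_ja_j'$ to one that avoids it. Do the same for the other blue tip. Each of the two paths now runs from a red tip to a blue tip. Attaching the four halves gives two paths with ends in $Y$, and we take each as a forest. We again have $q$ forests. They cover every edge meeting $X$, all their ends are in $Y$, and \eqref{E:load} still holds for $z\in Z\cap Y$.\smallskip

\noindent\textbf{Step 5: closing the cycles.} Consider each $z\in Z\cap Y$ in turn. If $\frac12\deg_L(z)\leq q$, saturate $z$ in a set of $\frac12\deg_L(z)$ indices. Otherwise saturate it in a set of $\min\{q,\frac12\deg_L(z)-\lceil\theta n\rceil\}$ indices. Suitable sets exist by \eqref{E:load}. Since $\deg_L(z)\leq n-1\leq2t$, the number of unused edges at $z$ is now either $0$ or between $2\theta n$ and $2(t-q)$. These edges all go to $Y'$.

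Suppose that $q'\leq q$ of the forests are nonempty. For each of them, pair its ends so that joining the pairs gives a single cycle, and put $k_i=k-e(F_i)$. As $e(F_i)\leq s+O(\sqrt\gamma n)$ and $|Y'|\geq0.69n$, we have $k/3\leq k_i\leq k\leq0.87|Y'|$. No edge of $L[Y']$ has been used, and only $O(\gamma n^2)$ other edges are unused. Hence
\[D=|Y'|-\frac2{|Y'|}\sum_ik_i=\frac{2(t-q')k}{|Y'|}+O(\gamma n),\]
and so $\theta n\leq D\leq1.8(t-q')$. Lemma~\ref{L:connect}, applied to $L[Y']$ with $\gamma^{1/3}$ in place of $\gamma$, closes the forests into $q'$ edge-disjoint $k$-cycles.

Let $G$ be the graph formed by the unused edges, without isolated vertices. It is even, it has $(t-q')k$ edges and at least $0.69n$ vertices, and $\Delta(G)\leq2(t-q')$. The graph $G[Y']$ is $(2,\theta^2/16)$-linked, and every vertex of $G$ has at least $\theta n/2$ neighbours in $Y'$. So $G$ is $(4,\theta^4/100)$-linked, and Theorem~\ref{T:linked}(ii) gives it a $k$-cycle decomposition.
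\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:main}}}]
The case $k=3$ is \cite[Theorem~1]{DHblock}. For $k\geq4$, Lemma~\ref{L:tight} gives the uncompletable system, so consider a partial system with at most $u(n,k)$ cycles. If $k=n$, its leftover is regular of even degree at least $\frac{n-1}2$, and Theorem~\ref{T:known}(iii) applies. Otherwise, fix an absolute constant $\eps$ small enough for Lemma~\ref{L:short}, and take $n_0$ large in terms of $\eps$. The leftover has a $k$-cycle decomposition by Lemma~\ref{L:short} if $k\leq\eps n$ and by Lemma~\ref{L:long} if $\eps n\leq k<n$.
\end{proof}

\section{Conclusion}\label{S:conclusion}

Theorem~\ref{T:main} leaves only finitely many admissible pairs $(n,k)$ undecided. Our value of $n_0$ depends on results proved with the regularity lemma, and we do not know whether the formula holds for small orders.

Some restriction of the form $k\leq n-k_0$ is needed in Theorem~\ref{T:linked}(ii). Suppose that two adjacent vertices of $G$ have degree $t$ and all others have degree $2t$, where $t$ is even and $2t\geq0.9n$. Then $G$ is linked and meets both numerical conditions for $k=n-1$. But each cycle in an $(n-1)$-cycle decomposition would have to omit one of these two vertices, so none could cover the edge between them. It would be interesting to know which lists of unequal long cycle lengths can be realised in a linked graph. An answer would give an analogue for these graphs of the theorem of Bryant, Horsley and Pettersson \cite{BHP}.

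\end{document}
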